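\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{definition}[theorem]{\indent Definition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{corollary}[theorem]{\indent Corollary}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newenvironment{proof}{\textbf{Proof.}}{\hfill $\Box$\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Orbits of the affine feedback transformation group: canonical forms, convergence and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify nonlinear input-output systems under the affine feedback transformation group, without assuming that they have a relative degree.
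Once a reference input is fixed, every Chen--Fliess series with injective linearization has a unique canonical form, described by finitely many
forbidden pairs of a prefix and a suffix. This gives complete and independent invariants.
For every system without redundant inputs and a generic reference input, minimal subtraction gives a canonical form which is moreover convergent.
An equivalence between two such systems is determined by a finite jet of the image of the reference input.
With fixed generic reference inputs, equivalence is decidable in each algebraic family of such systems. For general polynomial systems it is undecidable.
\end{abstract}

\tableofcontents

\section*{Introduction}

Gray and Ebrahimi-Fard introduced the affine feedback transformation group in order to study feedback without choosing a state space \cite{GE}.
The objects involved are the following.
\begin{enumerate}
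\item A system with inputs $u_1,\ldots,u_m$ and $\ell$ outputs is an $\ell$-tuple $c$ of series in noncommuting letters $x_0,\ldots,x_m$ \cite{Fl81}.
The word $x_{i_1}\ldots x_{i_n}$ stands for the iterated integral $\int u_{i_1}\ldots\int u_{i_n}$, with $u_0=1$. The SISO case is $m=\ell=1$.
\item A feedback replaces $u$ by $\alpha+\beta u$, where the entries of $\alpha$ and $\beta$ are outputs of systems driven by $u$, and the matrix
$\beta$ is invertible at time $0$. Feedbacks form a group $G$, which acts on systems by $c\mapsto c\circ\varphi$.
\item For $m=1$, Foissy described the Lie algebra of this group as a pre-Lie and post-Lie algebra \cite{Foissy}. Its post-Lie product is the derivative of the action.
The group itself comes from a post-group \cite{EGV}.
\end{enumerate}
The question behind these constructions, raised in \cite{GE} and again in \cite{Ven}, is to find the invariants of the action:
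when are two systems related by a feedback? One family of orbits is understood. A SISO series of relative degree $r$ can be brought to the form
$c[0]+x_0^{r-1}x_1$, where $c[0]$ is its response to the zero input \cite{GE}. Later works treat the invariance of class and relative degree under
multiplicative feedback \cite{EV}, and output feedback invariants of finite-dimensional plants of full relative degree \cite{GD}.
To our knowledge, no complete invariants were known for series without relative degree, although such systems are common:
the ball and beam \cite{HSK} is one. For linear time-invariant systems the corresponding problem was solved by Wolovich and Falb \cite{WF}.
The formal normal forms of \cite{KK,TR} concern another group, that of static feedbacks and coordinate changes of a state space.

We describe the orbits. As in the theory of Chern and Moser \cite{CM}, we first make an auxiliary choice, here a reference input,
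and then study the dependence on this choice. After a translation the reference input is $0$, and we denote by $G_0$ the group of feedbacks which fix it.
In the SISO case the answer is as follows. Assume that $c$ contains a word $x_0^ax_1x_0^b$, and let $(r-1,d)$ be the smallest such $(a,b)$ in lexicographic order.
\begin{itemize}
\item There is a unique $\varphi\in G_0$ such that, in $c\circ\varphi$, the word $x_0^{r-1}x_1x_0^d$ has coefficient $1$, and every other word
$x_0^{r-1}wx_0^d$ containing $x_1$ has coefficient $0$. The remaining coefficients are complete invariants, and can take any values (Corollary \ref{corsiso}).
\item For a generic reference input, this applies to every system which depends on its input, and $\varphi$ converges if $c$ does (Proposition \ref{propsiso}).
\item Under the whole group $G$, every such system is equivalent to one of the form
$$p(t)+x_0^{r-1}\left(t^d\cdot x_1+t^{d-1}\cdot e_{d-1}+\ldots+e_0\right),$$
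where $t$ is the time, $p$ is a polynomial and the $e_j$ are time-invariant systems (Theorem \ref{theoprep}).
This is a Weierstrass preparation theorem, valid for formal and for convergent series. The case $d=0$ is feedback linearization.
\end{itemize}

The first section sets up the group for any number of inputs. In the second, we attach a staircase to the linearization of a system,
as in Hironaka's division theorem, and obtain a canonical form for every system with injective linearization (Theorem \ref{theocan}).

The third section deals with convergence. We single out the \emph{nondegenerate} systems, those without redundant inputs.
Along a generic input, such a system defines a feedback whose coefficients have poles at time $0$. We factor this feedback by
the recursion used in renormalization \cite{CK}, and obtain a convergent canonical form (Theorem \ref{theored}).
Consequently, a formal equivalence between convergent nondegenerate systems converges as soon as it sends one generic analytic input to an analytic input.
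If the two systems are finite-dimensional, then so is the feedback (Corollary \ref{corconv}).
For linear time-varying SISO systems, this is close to the preparation theorem for microdifferential operators \cite{SKK}.

In the fourth section, we prove that an equivalence is determined by a finite jet of the image of the reference input (Theorem \ref{theojet}).
So, when no reference input is imposed, finitely many parameters remain to be matched.
The last section shows that nondegeneracy is essential. With fixed generic reference inputs, equivalence is decidable in each algebraic family of
nondegenerate systems (Theorem \ref{theodec}). It is undecidable in a one-parameter family of degenerate ones (Theorem \ref{theoundec}),
and the convergence theorem also fails for degenerate systems.
\medskip

\textbf{Notations.}
\begin{enumerate}
\item $\K$ is a field of characteristic zero, equal to $\mathbb{R}$ or $\mathbb{C}$ in statements on convergence.
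We put $[n]=\{1,\ldots,n\}$, and $(\epsilon_j)$ is the standard basis of $\K^n$.
\item $A=\K\langle\langle x_0,\ldots,x_m\rangle\rangle$, and $(f,w)$ is the coefficient of the word $w$ in $f$.
With the shuffle product, $A$ is a commutative domain.
\item Concatenation is used only to write words and to put a word in front of a series, as in $x_if$. \emph{Every other product or power of series is a shuffle product},
often written with a dot. We write $t$ and $z_i$ for $x_0$ and $x_i$ in shuffle monomials, so that $t^n=n!\,x_0^n$ and $\K[[t]]\subseteq A$. We put $z=(z_1,\ldots,z_m)$.
\item For a word $w$, $D_w$ is defined by $(D_wf,v)=(f,wv)$. The maps $D_i=D_{x_i}$ are derivations of $A$.
\item The \emph{weight} of a word is its number of letters other than $x_0$. The part of weight $k$ of $f$ is $f_{(k)}$, and $A_{(k)}$ is the space of series of weight $k$.
\end{enumerate}

\section{The feedback group}

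\subsection{Substitution}

\begin{definition}
Let $\varphi=(\varphi_1,\ldots,\varphi_m)$ be series without constant term, in $x_0$ and any finite number of other letters. We put $\varphi_0=x_0$.
The substitution $f\mapsto f\circ\varphi$ is the continuous linear map defined by:
$$\emptyset\circ\varphi=\emptyset,\qquad (x_jf)\circ\varphi=\sum_i x_i\left(D_i\varphi_j\cdot(f\circ\varphi)\right).$$
It is applied to tuples componentwise.
\end{definition}

Thus $(x_{j_1}\ldots x_{j_n})\circ\varphi$ is multilinear in $\varphi_{j_1},\ldots,\varphi_{j_n}$. When these are words, it is a sum of shuffles of them,
so lengths and weights add. The series $f\circ\varphi$ has the same constant term as $f$, and:
\begin{equation}\label{chain}
D_i(f\circ\varphi)=\sum_{j=0}^m D_i\varphi_j\cdot\left((D_jf)\circ\varphi\right).
\end{equation}
All this makes sense over any commutative ring of coefficients.

\begin{lemma}
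Substitution is an algebra morphism. Moreover, $x_j\circ\varphi=\varphi_j$, $f\circ z=f$ and $(f\circ\varphi)\circ\psi=f\circ(\varphi\circ\psi)$.
The tuples $\varphi\in A^m$ without constant term such that the matrix $((\varphi_j,x_i))_{i,j\in[m]}$ is invertible form a group $G$, with unit $z$.
\end{lemma}

\begin{proof} In each identity both sides have the same constant term. Applying $D_i$ and (\ref{chain}) reduces the comparison of coefficients
of length $n+1$ to that of coefficients of length $n$. If $\varphi\in G$, substitution acts on a word by an invertible linear change of letters, up to longer words.
It is therefore bijective, and some $\psi\in G$ satisfies $\psi\circ\varphi=z$. A monoid in which every element has a left inverse is a group. \end{proof}

\textbf{Remark.} The series $\varphi_j$ represents the primitive of the new input $D_0\varphi_j+\sum_{i\geq1}u_iD_i\varphi_j$.
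Substitutions are morphisms for the half-shuffle product, see \cite{CP}. For $m=1$ we recover the mixed composition product and the group of \cite{GE}.
The derivatives of $f\circ\varphi$ at $\varphi=z$ in the directions $x_1g$ and $x_0g$ are the post-Lie products of \cite{Foissy} with $g\epsilon_1$ and $g\epsilon_2$.

\subsection{Inputs}

We encode an input by its primitive, so that an \emph{input} is an element $\gamma\in(t\K[[t]])^m$. The corresponding output of $f$ is $f[\gamma]=f\circ\gamma\in\K[[t]]$.
In particular $f[0]=f_{(0)}$, and $(f\circ\varphi)[\gamma]=f[\varphi[\gamma]]$. If $\gamma\equiv\gamma'$ modulo $t^N$, then $f[\gamma]\equiv f[\gamma']$ modulo $t^N$. We put:
$$G_0=\{\varphi\in G\mid\varphi[0]=0\},\qquad c^\gamma=c\circ(z+\gamma).$$
There is $\varphi\in G$ with $c=c'\circ\varphi$ and $\varphi[\gamma]=\gamma'$ if, and only if, $c^\gamma$ and $(c')^{\gamma'}$ are in the same $G_0$-orbit.

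\begin{lemma}\label{leminput}
If $f\in A$ is nonzero, then $f[\gamma]\neq0$ for some polynomial input $\gamma$.
\end{lemma}

\begin{proof} Replacing $\gamma(t)$ by $\lambda^{-1}\gamma(\lambda t)$ multiplies the coefficient of $t^k$ in $w[\gamma]$ by $\lambda^{k-|w|}$.
It is therefore enough to show that the maps $\gamma\mapsto w[\gamma]$, for words of a given length, are linearly independent on polynomial inputs with rational coefficients.
This is a statement on a linear system over $\mathbb{Q}$, so we may take $\K=\mathbb{R}$. By density of these inputs, it is then the classical
linear independence of iterated integrals \cite{Fl81,WS}. \end{proof}

\subsection{Convergent series}

Let $\B$ be a commutative Banach algebra. For a series $f$ with coefficients in $\B$, we put:
$$\overline{f}(X)=\sum_{n\geq0}\max_{|w|=n}\|(f,w)\|\frac{X^n}{n!}.$$
We say that $f$ is \emph{convergent} if $\overline f$ has a positive radius of convergence. For $\B=\K$, this is the usual local convergence of Chen--Fliess series.
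Writing $\ll$ for coefficientwise inequality, we have:
\begin{equation}\label{major}
\overline{f\cdot g}\ll\overline f\,\overline g,\qquad \overline{D_if}\ll\overline f\,',\qquad
\overline{f\circ\varphi}\ll\overline f(\Phi),\quad\mbox{where }\Phi=X+\sum_{j=1}^m\overline{\varphi_j}.
\end{equation}
The first two are immediate. The third follows by induction on the degree, as (\ref{chain}) bounds $\overline{D_i(f\circ\varphi)}$ by $\Phi'\,\overline f\,'(\Phi)$.
By a geometric series, a convergent series with invertible constant term has a convergent inverse.

\begin{lemma}\label{lemfix}
Let $V$ be an $m$-tuple of convergent series over $\B$, containing only words of length $\geq2$.
Let $\Pi:\B\to\B$ be linear of norm $\leq1$, applied coefficientwise. If $\varphi=z-\Pi(V\circ\varphi)$, then $\varphi$ is convergent.
\end{lemma}

\begin{proof} Put $W=\sum_j\overline{V_j}=O(X^2)$. By (\ref{major}), $\Phi\ll(m+1)X+W(\Phi)$. By induction on the degree, $\Phi\ll\Psi$, where
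$\Psi=(m+1)X+W(\Psi)$ and $\Psi(0)=0$. The series $\Psi$ converges by the implicit function theorem. \end{proof}

Taking $\Pi=Id$, the inverse of $z+V$ in $G$ is convergent. Hence the convergent elements of $G$ form a subgroup, which preserves convergent systems.
For additive feedback this is known from \cite{TG,GDE}.

\section{Canonical forms}

\subsection{The staircase of the linearization}

If $\Omega$ is a well-ordered set, the \emph{initial index} of a nonzero element of $\K^\Omega$ is the smallest index of a nonzero coordinate.

\begin{lemma}\label{lemlin}
Let $V\subseteq\K^\Omega$ be the image of a linear map $\K^I\to\K^\Omega$, each coordinate of which depends on finitely many variables.
Let $\Omega'$ be the set of initial indices of the nonzero elements of $V$. Then the projection $V\to\K^{\Omega'}$ is bijective.
\end{lemma}

\begin{proof} Injectivity is clear. By triangularity, any finite set of coordinates in $\Omega'$ can be prescribed. So the coordinates indexed by $\Omega'$
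are linearly independent elements of the space $\K^{(I)}$ of finitely supported forms. As $\K^I$ is the dual of $\K^{(I)}$, they can all be prescribed at once. \end{proof}

Let $E$ be the space of series of weight one in two letters $x_0,y$. It is an algebra for $\circ$, with unit $y$.
It is local: an element is invertible if, and only if, the coefficient of $y$ is nonzero. If $x$ is a letter and $v$ is a word, then:
\begin{equation}\label{basic}
(x_0^ayx_0^b)\circ(xv)=x_0^a\,x\,(v\cdot x_0^b).
\end{equation}
We give the monomial $x_0^ayx_0^b\epsilon_j$ of $E^\ell$ the \emph{exponent} $(a,b,j)$, and we order exponents lexicographically. By (\ref{basic}):
$$(x_0^ayx_0^b)\circ(x_0^{a'}yx_0^{b'})=\binom{b+b'}{b}x_0^{a+a'}yx_0^{b+b'}+\mbox{words with more letters before }y.$$
Hence, if $f\in E^\ell$ and $e\in E$ have initial exponents $(a,b,j)$ and $(a',b')$, then $f\circ e$ has initial exponent $(a+a',b+b',j)$.

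\begin{definition}
Let $c\in A^\ell$. We write its linearization $J=c_{(1)}$ as $\sum_{i=1}^mJ_i\circ x_i$, with $J_i\in E^\ell$.
Let $M$ be the right $E$-module generated by $J_1,\ldots,J_m$. The linearization is \emph{injective} if these elements form a basis of $M$.
The \emph{staircase} $\NN\subseteq\N^2\times[\ell]$ is the set of initial exponents of the nonzero elements of $M$.
\end{definition}

For $\varphi\in G_0$, the linearization of $c\circ\varphi$ is $J\circ\varphi_{(1)}$, and $\varphi_{(1)}$ is an arbitrary element of $GL_m(E)$.
So $M$ and $\NN$ are invariants. In the injective case, $J\circ\varphi_{(1)}$ runs exactly once through the bases of $M$.

We select one of these bases. The staircase is stable under addition of $\N^2$, so by Dickson's lemma it is generated by finitely many minimal elements, its corners.
For each corner, Lemma \ref{lemlin} gives a unique element of $M$ with coefficient $1$ at this corner and $0$ on the rest of $\NN$.
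The submodule generated by these elements has the same staircase, so it equals $M$ by Lemma \ref{lemlin}.
By Nakayama's lemma, some subfamily is a basis. We take the first one in lexicographic order, and denote by $J_M$ the corresponding element of $A_{(1)}^\ell$.

\subsection{Elimination of the forbidden words}

A \emph{core} is a nonempty word whose first and last letters differ from $x_0$. Every word of positive weight is uniquely of the form $x_0^a\omega x_0^b$, with $\omega$ a core.

\begin{definition}
The monomial $x_0^a\omega x_0^b\epsilon_j$ is \emph{forbidden} if $(a,b,j)\in\NN$.
\end{definition}

\begin{proposition}\label{prophom}
Assume that $J$ is injective, and let $k\geq1$. The coefficients of the forbidden monomials of weight $k$ in $J\circ\xi$ take any prescribed values
for exactly one $\xi\in A_{(k)}^m$.
\end{proposition}

\begin{proof} Fix any total order on cores, and order the monomials $x_0^a\omega x_0^b\epsilon_j$ lexicographically by $(a+|\omega|,b,j,\omega)$. This is a well-order.
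In (\ref{basic}) with $xv=\omega$, every shuffle other than $x_0^a\omega x_0^b$ moves the last letter of $\omega$ to the right.
Hence, if $f$ has initial exponent $(a,b,j)$, then $f\circ\omega$ has initial monomial $x_0^a\omega x_0^b\epsilon_j$.

By Lemma \ref{lemlin}, every $\xi\in A_{(k)}^m$ can therefore be written $\sum_\omega e_\omega\circ\omega$, where $\omega$ runs over the cores of weight $k$ and $e_\omega\in E^m$. Then:
$$J\circ\xi=\sum_\omega(J\circ e_\omega)\circ\omega.$$
If $e_\omega\neq0$, then $J\circ e_\omega$ is a nonzero element of $M$. So the nonzero terms of this sum have forbidden initial monomials, which are distinct because their cores are.
If $\xi\neq0$, the smallest of them is the initial monomial of $J\circ\xi$. This proves uniqueness.
Every forbidden monomial of weight $k$ is obtained in this way, so Lemma \ref{lemlin} gives existence. \end{proof}

\begin{theorem}\label{theocan}
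Let $c\in A^\ell$ have an injective linearization. There is a unique $\varphi\in G_0$ such that $c\circ\varphi$ has linearization $J_M$
and contains no forbidden monomial of weight $\geq2$. We call $c\circ\varphi$ the \emph{canonical form} of $c$.

Two such systems are in the same $G_0$-orbit if, and only if, they have the same canonical form.
For a given $M$, its coefficients of weight $0$ and its nonforbidden coefficients of weight $\geq2$ can take any values.
\end{theorem}

\begin{proof} The first condition determines $\varphi_{(1)}$. For $k\geq2$, multilinearity gives:
$$(c\circ\varphi)_{(k)}=J\circ\varphi_{(k)}+\mbox{terms depending only on }c,\varphi_{(1)},\ldots,\varphi_{(k-1)}.$$
So Proposition \ref{prophom} determines $\varphi_{(2)},\varphi_{(3)},\ldots$ successively. Each orbit thus contains exactly one system satisfying the two conditions,
and any system satisfying them is its own canonical form. \end{proof}

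\subsection{The SISO case}

If $m=\ell=1$, additivity of initial exponents shows that every nonzero $J$ is injective and that its staircase has a single corner. We obtain:

\begin{corollary}\label{corsiso}
Let $m=\ell=1$ and $c_{(1)}\neq0$. Let $(r-1,d)$ be the smallest pair $(a,b)$ such that $(c,x_0^ax_1x_0^b)\neq0$.
There is a unique $\varphi\in G_0$ such that, for every word $w$ containing $x_1$:
$$(c\circ\varphi,x_0^{r-1}wx_0^d)=\begin{cases}1\mbox{ if }w=x_1,\\0\mbox{ otherwise}.\end{cases}$$
The integers $r,d$ and the other coefficients of $c\circ\varphi$ are complete and independent invariants of the $G_0$-orbit of $c$.
\end{corollary}

\textbf{Examples.}
\begin{enumerate}
\item If $c$ has relative degree $r$, then $d=0$ and all words of positive weight in $c\circ\varphi$ begin with $x_0^{r-1}$. They are all forbidden,
so the canonical form is $c[0]+x_0^{r-1}x_1$, as in \cite{GE}.
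\item If $r=d=1$, the first invariants of positive weight are the coefficients of $x_0x_1$ and $x_1x_1$ in the canonical form:
$$\frac{(c,x_0x_1)}{(c,x_1x_0)},\qquad\frac{(c,x_1x_1)}{(c,x_1x_0)^2}.$$
\item The ball and beam $q''=q\,(\theta')^2-\sin\theta$, $\theta''=u$, with output $q$ and starting at rest at the origin, has no relative degree.
Its linearization is $-x_0^3x_1$, so the corollary applies with $r=4$ and $d=0$.
\end{enumerate}

\section{Convergence}

\subsection{The frame of a system}

Let $\F$ be the fraction field of $A$. The derivations $D_i$, the action of $G$ and formula (\ref{chain}) extend to $\F$. We put $df=(D_0f,\ldots,D_mf)\in\F^{m+1}$.
Then (\ref{chain}) reads:
\begin{equation}\label{diff}
d(f\circ\varphi)=T_\varphi\left((df)\circ\varphi\right),\qquad T_\varphi=(D_i\varphi_j)_{0\leq i,j\leq m}\in GL_{m+1}(A).
\end{equation}
The following construction is a version for series of the structure algorithms of nonlinear control, see \cite{Isidori}.

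\begin{definition}
Let $c\in A^\ell$. Start with the list consisting of $g_0=t$, and with the queue $(c_1,\ldots,c_\ell)$. At each step, the list being $(g_0,\ldots,g_k)$, remove the first element $f$ of the queue.
\begin{itemize}
\item If $df$ is not in the $\F$-span of $dg_0,\ldots,dg_k$, put $g_{k+1}=f$.
\item Otherwise, write $df=\lambda_0dg_0+\ldots+\lambda_kdg_k$, and add $\lambda_0,\ldots,\lambda_k$ at the end of the queue.
\end{itemize}
The list eventually stabilizes at $(t,g_1,\ldots,g_\mu)$, with $\mu\leq m$. The tuple $g=(g_1,\ldots,g_\mu)$ is the \emph{frame} of $c$.
The system $c$ is \emph{nondegenerate} if $\mu=m$.
\end{definition}

By (\ref{diff}), each step commutes with the action of $G$. So the frame of $c\circ\varphi$ is $g\circ\varphi$.
\medskip

\textbf{Example.} If $m=1$, every system containing the letter $x_1$ is nondegenerate. If also $\ell=1$, its frame is $D_0^{r_0-1}c$,
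where $r_0$ is the smallest integer such that some word of $c$ begins with $x_0^{r_0-1}x_1$.
\medskip

When the frame has no singularity at the origin, the classification is simple. It shows that $m-\mu$ counts the redundant inputs.

\begin{proposition}
Assume that $g_1,\ldots,g_\mu\in A$ and that the constant terms of $dg_0,\ldots,dg_\mu$ are linearly independent.
Then the $G$-orbit of $c$ contains a unique system whose frame is $(x_1,\ldots,x_\mu)$ up to constants. This system does not contain the letters $x_{\mu+1},\ldots,x_m$.
\end{proposition}

\begin{proof} The systems in question are the $c^*=c\circ\varphi^{-1}$, where $\varphi\in G$ and $\varphi_j=g_j-(g_j,\emptyset)$ for $j\leq\mu$. Such $\varphi$ exist by hypothesis.
If $f$ passes through the queue of $c^*$, then $D_if=0$ for $i>\mu$, and every other $D_if$ is constant or also passes through the queue.
So $D_iD_wc^*=0$ for all $w$ and all $i>\mu$, and $c^*$ does not contain these letters.
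Hence $c^*\circ\varphi'=c$ for any other choice $\varphi'$, which proves uniqueness. \end{proof}

We now allow arbitrary singularities. Let $\OO\subseteq\F$ be the ring of fractions $p/q$ with $q[0]\neq0$. It contains $\K((t))$, it is stable under the $D_i$ and under $G_0$,
and $f[0]\in\K((t))$ is defined for $f\in\OO$.

\begin{definition}
Let $c$ be nondegenerate. The input $0$ is \emph{admissible} for $c$ if $g\in\OO^m$ and if the matrix $\Lambda$ with entries $\Lambda_{ji}=(D_ig_j)[0]$, $i,j\in[m]$,
is invertible over $\K((t))$. An input $\gamma$ is admissible for $c$ if $0$ is admissible for $c^\gamma$.
\end{definition}

Write $g_j=p_j/q$ and $\det(D_ig_j)=p/q^{2m}$, with $p_j,p,q\in A$. Every $\gamma$ such that $(p\cdot q)[\gamma]\neq0$ is admissible.
By Lemma \ref{leminput}, the admissible inputs thus include all those whose jet of some order lies outside a hypersurface. This is what we mean by a generic input.

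\subsection{Minimal subtraction}

For $f\in\OO$ we put:
$$f^\sharp=\sum_w(D_wf)[0](s)\,w\in\K((s))\langle\langle x_0,\ldots,x_m\rangle\rangle,$$
the variable of the coefficients being renamed $s$. This series describes the system from time $s$ onwards, the input having been zero until then.
For example, $z_i^\sharp=z_i$ and $t^\sharp=s+x_0$. If $f\in A$, then:
\begin{equation}\label{sharp}
(f^\sharp,w)=\sum_{k\geq0}(f,wx_0^k)\frac{s^k}{k!}.
\end{equation}
We call a series $F$ over $\K((s))$ \emph{flat} if $(F,wx_0)=\frac{d}{ds}(F,w)$ for all $w$.

\begin{lemma}\label{lemsharp}
\begin{enumerate}
\item The map $\sharp$ is an algebra morphism, commutes with the $D_i$, and takes flat values.
\item It is a bijection from $A$ to the flat series over $\K[[s]]$, whose inverse is evaluation at $s=0$.
\item If $f\in\OO$ and $\varphi\in G_0$, then $(f\circ\varphi)^\sharp=f^\sharp\circ\varphi^\sharp$.
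\end{enumerate}
\end{lemma}

\begin{proof} 1. This follows from the Leibniz rule and from $(D_0f)[0]=\frac{d}{dt}(f[0])$.

2. This follows from (\ref{sharp}) and Taylor's formula.

3. As $\varphi[0]=0$, the tuple $\varphi^\sharp$ has no constant term, and both sides have constant term $f[0]$.
We conclude by induction on the length, using (\ref{chain}) and the first point. \end{proof}

Let $\Pi:\K((s))\to\K[[s]]$ be the map which deletes the negative powers of $s$. It commutes with $\frac{d}{ds}$, so it preserves flatness.
It therefore defines a projection $P:\OO\to A$ by:
$$(Pf)^\sharp=\Pi(f^\sharp).$$

\subsection{Reduced forms}

Assume that $0$ is admissible for $c$. By (\ref{chain}), a feedback $\varphi\in G_0$ replaces $\Lambda$ by $\Lambda U$, where $U_{ji}=(D_i\varphi_j)[0]$.
Every $U\in GL_m(\K[[t]])$ occurs, for $\varphi=U\cdot z$. The coset $\Lambda\,GL_m(\K[[t]])$ contains a unique matrix $H$ in Hermite form:
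$H$ is lower triangular, its diagonal entries are powers $t^{d_j}$, and the other entries of row $j$ are Laurent polynomials of degree $<d_j$.
This matrix is an invariant of the $G_0$-orbit.

\begin{definition}
The system $c$ is \emph{reduced} if $\Lambda=H$ and $P\left(H^{-1}\cdot(g-g[0])\right)=z$.
\end{definition}

\begin{theorem}\label{theored}
Let $c\in A^\ell$ be nondegenerate, with $0$ admissible. There is a unique $\varphi\in G_0$ such that $c\circ\varphi$ is reduced.
This \emph{reduced form} is thus a complete invariant of the $G_0$-orbit. If $c$ is convergent, then $\varphi$ and $c\circ\varphi$ are convergent.
\end{theorem}

\begin{proof} \textit{Existence and uniqueness.} Replacing $c$ by $c\circ(U\cdot z)$, with $U=\Lambda^{-1}H$, we assume that $\Lambda=H$. We write:
$$H^{-1}\cdot(g-g[0])=z+V,\qquad V\in\OO^m.$$
Then $V[0]=0$, hence $(D_0V)[0]=0$. Also $(D_iV)[0]=0$ for $i\geq1$, because $\Lambda=H$. So $V^\sharp$ contains only words of length $\geq2$.

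The frame of $c\circ\varphi$ is $g\circ\varphi$, and $\varphi$ fixes the elements of $\K((t))$. The second condition for $c\circ\varphi$ to be reduced is therefore
$\varphi+P(V\circ\varphi)=z$. By Lemma \ref{lemsharp}, this is equivalent to:
\begin{equation}\label{bogo}
\varphi^\sharp=z-\Pi\left(V^\sharp\circ\varphi^\sharp\right).
\end{equation}
This equation forces $(D_i\varphi_j)[0]=\delta_{ij}$, so it also implies the first condition.
The coefficients of length $n$ on its right side involve only coefficients of $\varphi^\sharp$ of length $<n$, which proves uniqueness.
For the same reason, the iterates of $\psi\mapsto z-P(V\circ\psi)$, starting from $z$, lie in $G_0$, and their images under $\sharp$ are eventually constant in each length.
The limit is flat, has coefficients in $\K[[s]]$, and solves (\ref{bogo}). By Lemma \ref{lemsharp}, it is $\varphi^\sharp$ for some $\varphi\in G_0$.
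\medskip

\textit{Convergence.} Let $\OO_c$ be the ring of fractions $p/q$ with $p,q$ convergent and $q[0]\neq0$. It is stable under the $D_i$.
By admissibility, at each step of the construction of the frame, some maximal minor of $(dg_0,\ldots,dg_k)$ has a nonzero value at the input $0$.
By Cramer's rule and induction, all elements of the queue lie in $\OO_c$. So $g\in\OO_c^m$, and the entries of $\Lambda$ and $U$ converge near $0$.
The preliminary replacement of $c$ thus preserves convergence, and $V\in\OO_c^m$.

Let $\B_\rho$ be the Banach algebra of series $\sum_{k\in\mathbb{Z}}a_ks^k$ with finite norm $\sum|a_k|\rho^k$. On this algebra $\Pi$ has norm $1$.
If $f\in A$ satisfies $|(f,w)|\leq CB^{|w|}|w|!$ for all $w$, and $B\rho<1$, then (\ref{sharp}) gives, for $|w|=n$:
$$\|(f^\sharp,w)\|\leq CB^n\sum_{k\geq0}\frac{(n+k)!}{k!}(B\rho)^k=\frac{CB^nn!}{(1-B\rho)^{n+1}}.$$
So $f^\sharp$ is convergent over $\B_\rho$. If $f[0]\neq0$, the constant term $f[0](s)$ of $f^\sharp$ is invertible in $\B_\rho$ for small $\rho$,
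so $(1/f)^\sharp$ is convergent too. Hence $V^\sharp$ is convergent over $\B_\rho$ for small $\rho$.

By (\ref{bogo}) and induction on the length, $\varphi^\sharp$ has coefficients in $\B_\rho$. By Lemma \ref{lemfix}, it is convergent.
Finally $|(\varphi_j,w)|\leq\|(\varphi_j^\sharp,w)\|$, so $\varphi$ is convergent, and so is $c\circ\varphi$. \end{proof}

\textbf{Remark.} Equation (\ref{bogo}) is Bogoliubov's recursion. It writes the feedback $(z+V)^\sharp$ over $\K((s))$ as the product of a polar factor
and of the regular factor $(\varphi^\sharp)^{-1}$, as in the Birkhoff decomposition of \cite{CK}. The polar factor is invariant under $G_0$.
\medskip

A tuple $f$ has an \emph{analytic realization of dimension $n$} if there are $Z_1,\ldots,Z_n\in A$ without constant term such that the $f_j$ and the $D_iZ_k$
are convergent power series in $Z_1,\ldots,Z_n$. The \emph{Lie rank} of $f$ is the rank of the matrix $(LD_wf_j,\emptyset)$, whose rows are indexed by the elements $L$
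of the Lie algebra generated by $D_0,\ldots,D_m$, and whose columns are indexed by $(w,j)$.
By a theorem of Fliess, a convergent tuple of finite Lie rank $n$ has an analytic realization of dimension $n$ (\cite{Fl83}, see also \cite{BLM}).

\begin{corollary}\label{corconv}
Let $c,c'$ be convergent and nondegenerate, and let $\varphi\in G$ satisfy $c=c'\circ\varphi$.
Assume that $\varphi[\gamma]$ is convergent for one convergent input $\gamma$ admissible for $c$. Then $\varphi$ is convergent.
If moreover $c$ and $c'$ have analytic realizations of dimensions $n$ and $n'$, then the tuple $(D_i\varphi_j)$ has one of dimension $\leq n+n'$.
\end{corollary}

\begin{proof} After convergent translations, we may assume that $\gamma=\varphi[\gamma]=0$. Let $\psi,\psi'\in G_0$ reduce $c$ and $c'$.
By uniqueness, $\varphi\circ\psi=\psi'$. So $\varphi$ is convergent.

We return to the original $c,c',\varphi$. Let $Z,Z'$ be realizations of $c,c'$, let $g,g'$ be the frames, and put $Y=(Z,Z'\circ\varphi)$.
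Let $\mathbb{E}\subseteq\F$ be the fraction field of the ring of convergent power series in $Y$.
By construction, the entries of $dg_j$ are quotients of convergent series in $Z$, and those of $dg'_j$ are quotients of convergent series in $Z'$.
By (\ref{diff}), $dg_j=T_\varphi((dg'_j)\circ\varphi)$ for $0\leq j\leq m$. As the $dg'_j$ form a basis, $T_\varphi$ has entries in $\mathbb{E}$.
By (\ref{chain}), $\mathbb{E}$ is then stable under the $D_i$, so it contains all the $D_wD_i\varphi_j$.

For $e\in\mathbb{E}$, there are $e_k\in\mathbb{E}$ such that $Le=\sum_ke_k\cdot LY_k$ for every $L$.
So the matrix $(LD_wD_i\varphi_j)$, whose entries are in $A$, has rank $\leq n+n'$. The same holds for the matrix of its constant terms, and Fliess's theorem applies. \end{proof}

\textbf{Remark.} The hypothesis on $\varphi[\gamma]$ is needed. Let $c'=2x_1x_0x_0-x_0x_1$ and $c=c'-x_0x_0$. Then $c=c'\circ(z+\xi)$ if, and only if,
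$D_1\xi=0$ and $\xi-t^2\cdot D_0\xi=t$. The only solution is Euler's series $\sum n!\,t^{n+1}$.

\subsection{The SISO case}

\begin{proposition}\label{propsiso}
Let $m=\ell=1$ and $c\notin\K[[t]]$. The input $0$ is admissible if, and only if, $c_{(1)}\neq0$ and $r=r_0$. In this case, the reduced form of $c$ is:
\begin{equation}\label{prep}
c[0]+x_0^{r-1}\left(t^d\cdot x_1+\sum_{j=0}^{d-1}t^j\cdot e_j\right),
\end{equation}
where all words of the $e_j$ have length $\geq2$ and end with $x_1$. Replacing $x_1$ by $x_1/d!$ throughout gives the canonical form of Corollary \ref{corsiso}.
In particular, this canonical form and the feedback producing it converge if $c$ does.
\end{proposition}

\begin{proof} We have $\Lambda=\sum_b(c,x_0^{r_0-1}x_1x_0^b)\,t^b/b!$. This proves the first claim, and shows that $H=t^d$.
Assume that $c$ is reduced. Then $c=c[0]+x_0^{r-1}(t^d\cdot x_1+e)$, with $e\in A$ and $P(t^{-d}\cdot e)=0$.

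Let $\OO_j$ be the set of $f\in\OO$ such that all coefficients of $f^\sharp$ are Laurent polynomials of degree $<j$. Then $\OO_0=\ker P$.
As $t^\sharp=s+x_0$, we have $t\cdot\OO_j\subseteq\OO_{j+1}$, so $e\in\OO_d$. By (\ref{sharp}), no word of $e$ ends with $x_0^d$.
The only word of $t^d\cdot x_1$ which does is $x_1x_0^d$, with coefficient $d!$. This gives the comparison with Corollary \ref{corsiso}.

Let $\partial$ be the derivation defined by $(\partial f,w)=(f,wx_0)$. Then $\partial t=1$ and $\partial^de=0$.
By Taylor's formula, $e=\sum_{j<d}t^j\cdot e_j$, with $\partial e_j=0$. Finally, $e[0]=0$ and $(D_1e)[0]=0$, so the $e_j$ contain neither $\emptyset$ nor the word $x_1$. \end{proof}

\textbf{Remark.} If $r>r_0$, the feedback of Corollary \ref{corsiso} can diverge. Let $p=x_0x_1$, $h=\sum_{k\geq2}p^k$ and $c=x_0(x_1-h)-x_1x_1$.
Here $r=2$ and $d=0$, and $\varphi$ is determined by $D_0(c\circ\varphi)=x_1$, that is:
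$$\varphi=z+h\circ\varphi+\varphi\cdot D_0\varphi.$$
By induction on the weight, its coefficients are nonnegative. So $\varphi\geq(z\cdot D_0)^nh=z^{2n}\cdot h^{(n)}(p)$ coefficientwise,
and $(\varphi,x_1^{2n})\geq n!\,(2n)!$ for $n\geq2$. We do not know whether Corollary \ref{corconv} remains true for such nonadmissible inputs.

\section{Change of the reference input}

\subsection{Finite jet determination}

Direct integration gives, for $n\geq1$:
\begin{equation}\label{power}
(x_0^ax_ix_0^b)[t^n\epsilon_i]=\frac{n\,t^{n+a+b}}{b!\,(n+b)(n+b+1)\ldots(n+b+a)}.
\end{equation}
The coefficient is a rational function of $n$. Its value at infinity is $1/b!$ if $a=0$, and $0$ otherwise.

\begin{lemma}\label{lemorder}
Let $h\in A^m$ satisfy $h[0]=0$, and assume that the determinant of $((D_ih_j)[0])_{j,i\in[m]}$ is nonzero.
There is $N$ such that $h[\gamma]\neq0$ for every nonzero input $\gamma$ divisible by $t^N$.
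\end{lemma}

\begin{proof} Let $\delta$ be the order of the determinant. The linear map $\gamma\mapsto h_{(1)}[\gamma]$ induces an endomorphism $T(n)$ of
$$t^n\K[[t]]^m/t^{n+\delta+1}\K[[t]]^m\cong(\K[t]/t^{\delta+1})^m.$$
By (\ref{power}), its entries are rational in $n$, and $T(\infty)$ is the multiplication by $((D_ih_j)[0])$.
By the Smith normal form, $\dim\ker T(\infty)\leq\delta$. So $\dim\ker T(n)\leq\delta$ for all large $n$.

Call $n$ \emph{bad} if some $\gamma$ of order exactly $n$ satisfies $h_{(1)}[\gamma]=O(t^{n+\delta+1})$.
This is a condition on ranks of matrices rational in $n$, so either all large $n$ are bad or no large $n$ is.
In the first case, inputs of orders $n,\ldots,n+\delta$ would give $\delta+1$ independent vectors in $\ker T(n)$, which is impossible.
Choose $N>\delta$ beyond all bad integers. If $\gamma$ has order $n\geq N$, then $h[\gamma]=h_{(1)}[\gamma]+O(t^{2n})$ has order $\leq n+\delta$. \end{proof}

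\begin{theorem}\label{theojet}
Let $c$ be nondegenerate and let $\gamma$ be admissible for $c$. There is $N$ such that the following holds for every system $c'$.
\begin{enumerate}
\item The map $\varphi\mapsto\varphi[\gamma]$ is a bijection from $\{\varphi\in G\mid c=c'\circ\varphi\}$ to the set of inputs $\gamma'$, admissible for $c'$,
such that $c^\gamma$ and $(c')^{\gamma'}$ have the same reduced form.
\item Two such inputs $\gamma'$ which agree modulo $t^N$ are equal.
\end{enumerate}
\end{theorem}

\begin{proof} The first point is the existence and uniqueness in Theorem \ref{theored}. For the second, we may assume that $\gamma=0$.
Write $g_j=p_j/q$ with $q[0]\neq0$, and put $h_j=q[0]\cdot p_j-p_j[0]\cdot q$. Then $h[0]=0$ and $(D_ih_j)[0]=q[0]^2\Lambda_{ji}$. Let $N$ be given by Lemma \ref{lemorder}.

Suppose that $c=c'\circ\varphi=c'\circ\varphi'$ and $\varphi[0]\equiv\varphi'[0]$ modulo $t^N$. Then $\psi=\varphi^{-1}\circ\varphi'$ fixes $c$, hence $g$, and $\eta=\psi[0]$ is divisible by $t^N$.
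Evaluating $(p_j\circ\psi)\cdot q=p_j\cdot(q\circ\psi)$ at the input $0$ gives $h[\eta]=0$. So $\eta=0$ and $\varphi[0]=\varphi'[0]$. \end{proof}

\textbf{Example.} For $k\geq1$, the system $x_1x_0-k\,x_0x_1$ is fixed by all the feedbacks $z+\lambda t^k$. So $N$ cannot be bounded in terms of $r$ and $d$.

\subsection{Preparation theorem}

\begin{theorem}\label{theoprep}
Let $m=\ell=1$ and $c\notin\K[[t]]$. There is $\varphi\in G$ such that $c\circ\varphi$ has the form (\ref{prep}), with $c[0]$ replaced by a polynomial in $t$.
If $c$ is convergent, $\varphi$ can be chosen convergent.
\end{theorem}

\begin{proof} After a polynomial translation, $0$ is admissible. Let $g$ be the frame, $h=g-g[0]$, and $d$ the order of $\Lambda$.
Every input divisible by $t^{d+1}$ is admissible. As $g[\gamma]$ is an iterated derivative of $c[\gamma]$, by Proposition \ref{propsiso} it is enough to find such an input
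with $g[\gamma]$ polynomial.
\medskip

\textit{Formal case.} By (\ref{power}), $h_{(1)}[t^n]=\sum_k\chi_k(n)t^{n+k}$, with $\chi_k$ rational and $\chi_d(\infty)\neq0$.
Let $\kappa\leq d$ be the smallest index such that $\chi_\kappa\neq0$. Take $N>d$ beyond the integer roots of $\chi_\kappa$, and $\gamma=\sum_{n\geq N}\gamma_nt^n$.
For $n\geq N$, the coefficient of $t^{n+\kappa}$ in $g[\gamma]$ is $\chi_\kappa(n)\gamma_n$ plus a function of $\gamma_N,\ldots,\gamma_{n-1}$.
All these coefficients can be made zero successively.
\medskip

\textit{Convergent case.} We use the norm of $\B_\rho$ on series in $t$, with $\rho$ small, and write $h[\gamma]=\Lambda\gamma+S(\gamma)$.
Suppose that $|(h,w)|\leq CB^{|w|}|w|!$. By (\ref{power}):
$$\|h_{(1)}[t^n]-\Lambda t^n\|\leq\frac{\rho^n}{n}\sum_{a,b\geq0}CB^{a+b+1}(a+b+1)(b+1)\rho^{a+b}.$$
So the linear part of $S$ has norm $O(1/N)$ on the inputs divisible by $t^N$.
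By (\ref{major}), $\gamma\mapsto h[\gamma]$ is bounded and analytic on a ball of complex inputs. By Cauchy's estimates, the Lipschitz constant of the nonlinear part of $S$
on the ball of radius $\theta$ tends to $0$ with $\theta$.

Let $\pi_N$ be the projection on the terms of degree $\geq N+d$. Then $\|\pi_N(g[0])\|$ tends to $0$. Taking $\theta$ small and then $N$ large, the map
$$\gamma\longmapsto-\Lambda^{-1}\pi_N\left(g[0]+S(\gamma)\right)$$
is therefore a contraction of the closed ball of radius $\theta$ in the space of inputs divisible by $t^N$. Its fixed point satisfies $\pi_N(g[\gamma])=0$. \end{proof}

\section{Decidability}

\subsection{Nondegenerate families}

An \emph{algebraic family} is a family $(c_\sigma)_{\sigma\in S}$ of systems, with $S\subseteq\K^p$, all of whose coefficients are polynomials in $\sigma$.
Polynomial state space models of bounded dimension and degree, translated by polynomial inputs of bounded degree, form such a family.

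\begin{theorem}\label{theodec}
Let $(c_\sigma)_{\sigma\in S}$ be an algebraic family of nondegenerate systems for which $0$ is admissible.
The set of pairs $(\sigma,\sigma')$ such that $c_\sigma$ and $c_{\sigma'}$ are in the same $G_0$-orbit is defined in $S\times S$ by a Boolean combination
of finitely many polynomial equations. In particular, for $\K=\mathbb{Q}$, it is decided by an algorithm depending on the family.
\end{theorem}

\begin{proof} We shall partition $S$, by polynomial equations and inequations, into finitely many pieces $S_i$, such that on $S_i$
all coefficients of the reduced form are given by elements of a single ring $\K[\sigma,1/h_i]$.
On $S_i\times S_j$, Hilbert's basis theorem then reduces the equality of reduced forms to finitely many equations.

By Noetherian induction, we may assume that the Zariski closure of $S$ is irreducible, with coordinate ring $R$.
We may also invert finitely many nonzero elements of $R$, shrinking $S$ accordingly. Let $c$ be the generic member of the family, with coefficients in $R$.
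Let $\OO_R$ be the ring of fractions $p/q$ of series over $R$ such that the first nonzero coefficient of $q[0]$ is invertible in $R$.
Specialization at $\sigma\in S$ is defined on $\OO_R$, and commutes with the $D_i$, with $\sharp$ and with $P$.

We construct the frame of $c$ over the fraction field of $R$. We show by induction that the construction takes place in $\OO_R$, that it specializes to the construction for each $c_\sigma$,
and that some maximal minor of $(dg_0,\ldots,dg_k)$ is invertible in $\OO_R$.
\begin{itemize}
\item If $df$ depends on $dg_0,\ldots,dg_k$, then the $\lambda_i$ lie in $\OO_R$ by Cramer's rule, and the relation specializes.
\item Otherwise, after inverting one element of $R$, the differentials remain independent for every $\sigma$. As $0$ is admissible for $c_\sigma$,
some maximal minor has a nonzero value at the input $0$. We invert the first nonzero coefficient of this value.
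\end{itemize}
The second case occurs at most $m$ times. So $c$ is nondegenerate, and $\Lambda\in GL_m(R((t)))$. After one more localization, the finitely many coefficients of $H$ lie in $R$.
Then $U=\Lambda^{-1}H$ lies in $GL_m(R[[t]])$. The recursion (\ref{bogo}) requires no further division.
So the reduced form of $c$ has coefficients in $R$, and specializes to that of $c_\sigma$. \end{proof}

\subsection{Degenerate systems}

We encode linear partial differential equations as equivalence problems. Let $k\geq2$ and $\delta\geq1$.
We take as input letters $x_1,\ldots,x_k$, together with one letter $y_v$ for each word $v$ in $x_1,\ldots,x_k$ of length $\leq\delta$.
Let $L=\sum_{|v|\leq\delta}a_v\cdot D_v$, where the $a_v$ are polynomials in $z_1,\ldots,z_k$. For a polynomial $h$ in the same variables, let $c(L,h)$ be the system with outputs:
$$x_i\quad(i\in[k]),\qquad y_v-\sum_{i=1}^kx_iy_{vx_i}\quad(|v|<\delta),\qquad\sum_{|v|\leq\delta}a_v\cdot y_v+h.$$
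If $a_v\neq0$ for some $v$ of length $\delta$, these outputs form the frame. There are $k^\delta-1$ more inputs than outputs, so the system is degenerate.

\begin{lemma}\label{lempde}
\begin{enumerate}
\item If $c(L,h)=c(L,0)\circ\varphi$ with $\varphi\in G$, then $f=y_\emptyset\circ\varphi-y_\emptyset$ satisfies $Lf=h$.
\item Let $f\in z_k^{\delta+1}\K[[z_1,\ldots,z_k]]$ satisfy $Lf=h$. Then $x_i\mapsto x_i$, $y_v\mapsto y_v+D_vf$ defines $\varphi\in G_0$ such that $c(L,h)=c(L,0)\circ\varphi$.
This feedback fixes every input $\gamma$ with $\gamma_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof} The first outputs agree if, and only if, $\varphi$ fixes the $x_i$. Assume this, and put $f_v=y_v\circ\varphi-y_v$. The other outputs agree if, and only if:
$$f_v=\sum_{i=1}^kx_if_{vx_i}\quad(|v|<\delta),\qquad\sum_va_v\cdot f_v=h.$$
These equations imply $f_v=D_vf_\emptyset$, which gives the first point. In the second point, the series $f_v=D_vf$ involve only $x_1,\ldots,x_k$ and are divisible by $z_k$.
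So they satisfy these equations and vanish on inputs with $\gamma_k=0$. The part of length one of $\varphi$ is unipotent, so $\varphi\in G_0$. \end{proof}

\begin{theorem}\label{theoundec}
There are degenerate systems $c_a,c'_a$, which are tuples of noncommutative polynomials with coefficients in $\mathbb{Z}[a]$,
such that no algorithm decides, given $a\in\N$, whether $c_a$ and $c'_a$ are equivalent.
This holds for $G$, for $G_0$, and for their subgroups of convergent feedbacks.
\end{theorem}

\begin{proof} We adapt to noncommuting derivations an argument of Denef and Lipshitz \cite{DL}.
By the negative solution of Hilbert's tenth problem \cite{Mat}, there is $Q\in\mathbb{Z}[a,n_1,\ldots,n_{k-1}]$ such that the set of $a\in\N$ for which $Q(a,\cdot)$
has a zero in $\N^{k-1}$ is undecidable. Squaring $Q$ and adding a high power of a new variable, we may assume that its only term of top degree in $n$ is $n_{k-1}^\delta$.
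Put $\theta_i=z_i\cdot D_i$ and:
$$L=(1-z_1)\ldots(1-z_{k-1})\,Q(a,\theta_1,\ldots,\theta_{k-1}),\qquad h=z_k^{\delta+1},$$
the factors of each monomial of $Q$ being taken in any fixed order. Let $c_a=c(L,h)$ and $c'_a=c(L,0)$. The equation $Lf=h$ reads:
\begin{equation}\label{dioph}
Q(a,\theta)f=\sum_{n\in\N^{k-1}}z^nh.
\end{equation}
If $Q(a,\cdot)$ has no zero, then $f=\sum_nz^nh/Q(a,n)$ is a solution. It is convergent, as $|Q(a,n)|\geq1$.
By Lemma \ref{lempde}, $c_a$ and $c'_a$ are related by a convergent element of $G_0$.

Suppose now that $Q(a,n)=0$, with $|n|=\sum n_i$ minimal. We show that (\ref{dioph}) has no solution in $A$.
The $\theta_i$ preserve the number of occurrences of each letter. So we may work in the finite-dimensional space $W$ spanned by the words
with $n_i$ letters $x_i$ for $i<k$, with $\delta+1$ letters $x_k$, and with no other letter.
Let $W_j$ be the span of the elements $z^\alpha\cdot w$ of $W$, with $\alpha\in\N^{k-1}$, $|\alpha|\geq j$, and $w$ a word. Then $W_0=W$ and $W_{|n|}=\K z^nh$. Moreover:
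$$\theta_i(z^\alpha\cdot w)=\alpha_iz^\alpha\cdot w+z_iz^\alpha\cdot D_iw\equiv\alpha_iz^\alpha\cdot w\pmod{W_{|\alpha|+1}}.$$
So $W_j/W_{j+1}$ is spanned by eigenvectors of $Q(a,\theta)$, with eigenvalues $Q(a,\alpha)$, $|\alpha|=j$. These are nonzero if $j<|n|$.
Hence $Q(a,\theta)$ is injective on $W/W_{|n|}$ and vanishes on $W_{|n|}$, so $z^nh$ is not in its image.
By Lemma \ref{lempde}, $c_a$ and $c'_a$ are not in the same $G$-orbit. \end{proof}

\textbf{Remark.} Corollary \ref{corconv} also fails for degenerate systems. Take $k=2$, $\delta=1$, $L=1-z_1^2\cdot D_1$ and $h=z_1z_2^2$.
As $z_1^2\cdot D_1$ increases the length, the only solution of $Lf=h$ in $A$ is the divergent series $z_2^2\sum_nn!\,z_1^{n+1}$.
Let $\gamma$ be the input with $\gamma_1=t$ and all other components zero. The differentials of the frame are independent along $\gamma$.
By Lemma \ref{lempde}, the polynomial systems $c(L,h)$ and $c(L,0)$ are related by a formal feedback which fixes $\gamma$, and by no convergent feedback.

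\end{document}
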